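\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\ve}{\varepsilon}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\one}{\mathbf{1}}
\newcommand{\xn}{(x_n)_{n\in\mathbb{N}}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Scales that detect weak Poissonian correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hauke and Zafeiropoulos proved that weak Poissonian pair correlations are determined by the scales in an interval $(0,s_0)$, and predicted the same for higher orders. We prove that in every order any sequence of scales tending to $0$ suffices, and that for pair correlations a set of scales suffices if and only if its infimum is $0$. In orders $k\gs3$ small scales are not needed at all: every window $[a,Ca]$ suffices, where $a>0$ is arbitrary and $C$ is an absolute constant. We also show that the best constant in order $k$ tends to $2$ as $k\to\infty$.
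\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Introduction}
Let $\xn\subseteq[0,1]$ be a sequence, $k\gs2$ and $0\ls\beta\ls1$. For a closed rectangle $\cR\subseteq\bR^{k-1}$ put
\[
R_k(\beta;\cR,N)=\frac{1}{N^{k-(k-1)\beta}}\sum_{\substack{i_1,\ldots,i_k\ls N\\ \text{distinct}}}
\one_{\cR}\Big(N^\beta(\!(x_{i_1}-x_{i_2})\!),\ldots,N^\beta(\!(x_{i_1}-x_{i_k})\!)\Big),
\]
where $(\!(x)\!)$ is the representative of $x$ modulo $1$ in $(-\frac12,\frac12]$. For the cube $\cR=[-s,s]^{k-1}$ we write $R_k(\beta;s,N)$ and call $s$ the \emph{scale}. The sequence has \emph{Poissonian $(k,\beta)$--correlations} if $R_k(\beta;\cR,N)$ tends to the volume $\lambda(\cR)$ for every $\cR$. When $\beta=0$, only rectangles in $[-\frac12,\frac12]^{k-1}$ and scales $s\ls\frac12$ are admitted. For $k=2$ the property is called $\beta$--PPC.

The classical case is $\beta=1$. The \emph{weak} correlations, with $\beta<1$, go back to Nair and Pollicott \cite{np}. In both cases $\beta$--PPC implies uniform distribution \cite{alp,gl,st}.

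We say that a set $S$ of scales \emph{detects} Poissonian $(k,\beta)$--correlations if every sequence with
\begin{equation}\label{detect}
\lim_{N\to\infty}R_k(\beta;s,N)=(2s)^{k-1}\qquad\text{for all }s\in S
\end{equation}
has Poissonian $(k,\beta)$--correlations. Hauke and Zafeiropoulos \cite[Theorems 2 and 3]{hz} showed that every interval $(0,s_0)$ detects $\beta$--PPC when $\beta<1$, and that no such interval does when $\beta=1$. They predicted that the first statement extends to all orders. Our first theorem confirms this, using only an upper bound along a sequence of scales.

\begin{thm}\label{small}
Let $k\gs2$ and $0\ls\beta<1$, and suppose that
\[
c=\liminf_{s\to0}\,\limsup_{N\to\infty}\frac{R_k(\beta;s,N)}{(2s)^{k-1}}
\]
is finite. Then $c\gs1$ and $\limsup_{N\to\infty}R_k(\beta;\cR,N)\ls c\,\lambda(\cR)$ for every rectangle $\cR$. If $c=1$, the sequence has Poissonian $(k,\beta)$--correlations. In particular, every set $S$ with $\inf S=0$ detects Poissonian $(k,\beta)$--correlations.
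\end{thm}

The closest result we know of after \cite{hz} is due to Wei\ss\ \cite[Theorem 1.1]{weiss}. It concerns $k=2$, and assumes that $f(s)=\lim_N R_2(\beta;s,N)$ exists and is differentiable near $0$, with $f(0)=0$. Its upper bound $\limsup_N R_2(\beta;s,N)\ls f'(0)s$ is contained in Theorem \ref{small}. (The lower bound $2s$ stated there has no counterpart here: for $\beta=0$ and a sequence with density $1+\cos4\pi x$ one has $f(s)=2s+\frac{1}{4\pi}\sin4\pi s$.)

Fiedler and Wei\ss\ \cite[Section 2]{fw} studied \emph{box correlations}, in which only rectangles centred at the origin are tested. They left open whether this notion is weaker than the one above, and conjectured that it passes from a parameter $\beta\ls1$ to every smaller positive parameter. The proof of Theorem \ref{small} answers the question for $\beta<1$ and proves the conjecture.

\begin{cor}\label{box}
Let $k\gs2$ and $0<\beta\ls1$, and suppose that \eqref{detect} holds with $S=(0,\infty)$. Then the sequence has Poissonian $(k,\alpha)$--correlations for all $0\ls\alpha<\beta$, and also for $\alpha=\beta$ if $\beta<1$.
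\end{cor}

For pair correlations, Theorem \ref{small} accounts for all detecting sets.

\begin{thm}\label{pairs}
Let $0\ls\beta<1$. For every $a>0$ there is a sequence without $\beta$--PPC such that $R_2(\beta;s,N)\to2s$ at all scales $s\gs a$. Hence a set $S$ detects $\beta$--PPC if and only if $\inf S=0$.
\end{thm}

\subsection{Windows of scales in higher orders}
It would be natural to guess that Theorem \ref{pairs} holds in every order. This is false: from order three on, a window of bounded ratio suffices wherever it is placed.

\begin{thm}\label{window}
There is an absolute constant $C$ with the following property. Let $k\gs3$, $0<\beta<1$ and $a>0$. If
\[
\limsup_{N\to\infty}R_k(\beta;s,N)\ls(2s)^{k-1}\qquad\text{for all }s\in[a,Ca],
\]
then the sequence has Poissonian $(k,\beta)$--correlations.
\end{thm}

The constant given by the proof is very large. The next two theorems determine its true size when $k$ is large.

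\begin{thm}\label{two}
For every $\rho>2$ there is $k_0=k_0(\rho)$ such that for all $k\gs k_0$, Theorem \ref{window} holds with $\rho$ in place of $C$.
\end{thm}

\begin{thm}\label{sharp}
Let $k\gs3$ and $a>0$. For all sufficiently small $\beta>0$, the interval $[a,2^{(k-2)/(k-1)}a]$ does not detect Poissonian $(k,\beta)$--correlations.
\end{thm}

To summarise, let $\rho_k$ be the infimum of those $\rho$ for which $[a,\rho a]$ detects Poissonian $(k,\beta)$--correlations for all $a>0$ and all $0<\beta<1$. Then
\[
\rho_2=\infty,\qquad 2^{(k-2)/(k-1)}\ls\rho_k\ls C\quad(k\gs3),\qquad \lim_{k\to\infty}\rho_k=2.
\]
We do not know the exact value of $\rho_k$ for any $k\gs3$. The sharpness of the constant $2$ refers to statements valid for all $\beta$, and the critical ratio for one fixed $\beta$ also remains open.

\subsection{Notation}
Throughout, $d=k-1$ and $\kappa=k-d\beta$. We write $x^+=\max(x,0)$, $\{x\}$ for the fractional part, $B(x,s)=[x-s,x+s]$, and $|E|$ for the Lebesgue measure of $E\subseteq\bR$. The symbols $\ll$, $\mathcal{O}$ and $o$ have their usual meaning. All measures are nonnegative and locally finite. If a measure $\mu$ and a function $g$ on $\bR$ have period $L$, we put
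\[
\av{g}=\frac1L\int_0^Lg(y)\dd y,\qquad \av{g}_\mu=\frac1L\int_{[0,L)}g\dd\mu,\qquad \|g\|_k=\av{|g|^k}^{1/k}.
\]
We call $\mu$ \emph{normalised} if $\av{1}_\mu=1$.

\section{Preliminary Results}

For a measure $\mu$ on $\bR$ and $s,t>0$ define
\[
f_t(y)=\frac{\mu(B(y,t/2))}{t},\qquad D(x,s)=\mu(B(x,s))-2s.
\]
If $\mu$ is periodic, define also
\[
M_k(s)=\av{\mu(B(\cdot,s))^d}_\mu,\qquad V(t)=t^2\av{(f_t-1)^2},\qquad W(s)=\av{D(\cdot,s)^2}_\mu.
\]
Since $|B(x,t/2)\cap B(x',t/2)|=(t-|x-x'|)^+$, Fubini's theorem gives $t^2\av{f_t^2}=\int_0^tM_2(s)\dd s$; this is the computation in \cite[Lemma 9]{hz}. As $\av{f_t}=\av{1}_\mu$, it follows that
\begin{equation}\label{identity}
\int_0^t\av{D(\cdot,s)}_\mu\dd s=V(t)+\big(\av{1}_\mu-1\big)t^2.
\end{equation}

Given a sequence, a parameter $\beta$ and a unit $a>0$, we use the normalised measures
\[
\mu=\mu_N=\frac LN\sum_{n\ls N}\sum_{j\in\mathbb{Z}}\delta_{L(x_n+j)},\qquad L=\frac{N^\beta}{a}.
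\]
We take $a=1$ when $\beta=0$, and we suppress the dependence on $N$. Let $\cR=I_1\times\cdots\times I_d$ with intervals $I_j\subseteq(-L/2,L/2]$. When the indices are chosen one at a time, distinctness excludes at most $d$ values at each step. Therefore
\begin{equation}\label{compare}
\Big\langle\prod_{j\ls d}\Big(\mu(\cdot-I_j)-\frac{dL}{N}\Big)^+\Big\rangle_\mu\ls a^{-d}R_k(\beta;a\cR,N)\ls\Big\langle\prod_{j\ls d}\mu(\cdot-I_j)\Big\rangle_\mu.
\end{equation}
For $\beta>0$ this applies to any rectangle once $N$ is large. For $\beta=0$ it applies after deleting the endpoint $-\frac12$ from each $I_j$, which does not change $R_k$. Minkowski's inequality gives
\begin{equation}\label{comparecube}
0\ls M_k(s)^{1/d}-a^{-1}R_k(\beta;as,N)^{1/d}\ls dL/N\qquad(s<L/2).
\end{equation}

All our positive results end with an application of the following criterion.

\begin{lem}\label{criterion}
Let $0\ls\beta<1$ and $k\gs2$. Suppose that $\av{\min(1,(f_t-1)^2)}\to0$ for every $0<t\ls1$, and that $\limsup_N M_k(s_0)\ls(2s_0)^d$ for one $s_0>0$. Then the sequence has Poissonian $(k,\beta)$--correlations.
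\end{lem}

\begin{proof}
For $t\ls1$ we have $\av{|f_t-1|}=2\av{(1-f_t)^+}\to0$. By additivity, $\av{\big|\mu(\cdot+I)-|I|\big|}\to0$ for every bounded interval $I$.

Fix $I$ and $0<r<|I|/4$, and let $I_\pm$ be the concentric intervals of lengths $|I|\pm2r$. Let $E$ be the set of $y$ with $\big|\mu(y+I_\pm)-|I_\pm|\big|>r$ for at least one sign, so that $\av{\one_E}\to0$. If $\big|\mu(x+I)-|I|\big|>3r$, then $B(x,r/2)\subseteq E$. The $\mu$--proportion of such $x$ is thus at most
\[
\av{f_r\one_E}\ls\av{\one_E}+\av{|f_r-1|}\to0.
\]
So $\mu(\cdot+I)\to|I|$ in probability with respect to $\av{\,\cdot\,}_\mu$.

In particular $Y=\mu(B(\cdot,s_0))$ satisfies $\av{Y^d\one_{Y\ls3s_0}}_\mu\to(2s_0)^d$, and the second hypothesis gives $\av{Y^d\one_{Y>3s_0}}_\mu\to0$. Divide each period into $\lceil L/s_0\rceil$ equal cells $Q$. Since $Y\gs\mu(Q)$ on $Q$, summing over one period we get
\[
\Sigma:=\sum_{\mu(Q)>3s_0}\mu(Q)^k=o(L).
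\]
There is an odd integer $m$, independent of $N$, such that for $x\in Q$ the interval $x+I$ is covered by the $m$ consecutive cells centred at $Q$. If $Q'$ is a heaviest one of these, then $\mu(Q)\ls\mu(Q')$ and $\mu(x+I)\ls m\mu(Q')$. Each cell serves as $Q'$ at most $m$ times, so
\[
\av{\mu(\cdot+I)^d\,\one_{\mu(\cdot+I)>3ms_0}}_\mu\ls m^k\Sigma/L\to0.
\]
Hence $\av{\big|\mu(\cdot+I)-|I|\big|^d}_\mu\to0$. By H\"older's inequality and $L/N\to0$, both outer terms of \eqref{compare} tend to $\lambda(\cR)$. Degenerate rectangles follow by monotonicity.
\end{proof}

The counterexamples will be built from densities by random sampling.

\begin{lem}\label{sampling}
Let $0\ls\beta<1$, let $p_1,p_2,\ldots$ be uniformly bounded probability densities on $\bR/\mathbb{Z}$, and put $P_N=\frac1N\sum_{n\ls N}p_n$. There is a sequence such that every arc of length $N^{-\beta}$ contains $\mathcal{O}(N^{1-\beta})$ of its first $N$ terms, and for every order $k$ and scale $s$,
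\[
R_k(\beta;s,N)=\int_0^1P_N(x)\Big(\int_{-s}^sP_N(x+vN^{-\beta})\dd v\Big)^d\dd x+o(1).
\]
\end{lem}

\begin{proof}
Choose the $x_n$ independently with densities $p_n$, and divide the circle into $\lceil N^\beta\log N\rceil$ equal cells. By Bernstein's inequality and the Borel--Cantelli lemma, almost surely every cell $Q$ contains $N\int_QP_N+\mathcal{O}(N^{2(1-\beta)/3})$ of the first $N$ terms, uniformly in $Q$ and $N$. Fix such an outcome. An arc $I$ of length $\mathcal{O}(N^{-\beta})$ then contains $N\int_IP_N+o(N^{1-\beta})$ terms, uniformly in its position.

Writing $g_N(x)$ for the inner integral in the statement, we obtain $R_k(\beta;s,N)=\frac1N\sum_{n\ls N}g_N(x_n)^d+o(1)$. The functions $g_N$ are uniformly bounded and vary by $o(1)$ on each cell. The errors in the cell counts add up to $o(N)$, and the formula follows.
\end{proof}

\section{Proof of Theorem \ref{small} and Corollary \ref{box}}

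Let $\mu$ be normalised and put $A(t)=\|f_t\|_k\gs1$. For an interval $I$ we have $\mu(y+I)\ls\int_{I+B(0,r/2)}f_r(y+v)\dd v$. By Minkowski's inequality,
\begin{equation}\label{cover}
\|\mu(\cdot+I)\|_k\ls(|I|+r)A(r),\qquad A(t)\ls(1+r/t)A(r).
\end{equation}
This is the $L^k$ form of the covering argument in \cite[Section 4]{hz}. Averaging the pointwise bound for two values $r,r'$ gives likewise
\begin{equation}\label{covertwo}
A(t)\ls\Big(1+\frac{\max(r,r')}{t}\Big)\Big\|\frac{f_r+f_{r'}}2\Big\|_k.
\end{equation}
If $|x-y|\ls r/2<s$, then $B(y,s-r/2)\subseteq B(x,s)$. Consequently
\begin{equation}\label{lower}
M_k(s)\gs(2s-r)^d\av{f_r\,f_{2s-r}^{\,d}}.
\end{equation}
Taking $r=s$ bounds $A(s)^k$ by $M_k(s)/s^d$, which loses a factor $2^d$. We remove this loss by a standard device, pigeonholing among many separated scales.

\begin{lem}\label{scales}
For $k\gs2$ and $c,\ve>0$ there are $m\in\mathbb{N}$ and $\delta\in(0,1)$ with the following property. If $\mu$ is normalised and $s_0,\ldots,s_{2m}>0$ satisfy $s_j\ls\delta s_{j+1}$ and $M_k(s_j)\ls c(2s_j)^d$ for all $j$, then $A(s_{2m})^k\ls c+\ve$.
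\end{lem}

\begin{proof}
Here $o(1)$ refers to $m\to\infty$ and $\delta\to0$, uniformly in $\mu$ and the scales. By \eqref{lower}, $A(s_j)\ls2c^{1/k}$ for all $j$. Hence $A(s_j)-A(s_{j+2})\ls2c^{1/k}/m$ for some even $j<2m$. Put $r=s_j$ and $r'=2s_{j+1}-s_j$, so that $r\ls\delta r'$ and $r'\ls2\delta s_{j+2}$. Then \eqref{cover} and \eqref{covertwo} give
\[
A(r')\ls A(r)+o(1),\qquad \Big\|\frac{f_r+f_{r'}}2\Big\|_k\gs A(s_{j+2})-o(1)\gs A(r)-o(1).
\]
Clarkson's inequality \cite{cl} states that $\|\frac{f-g}2\|_k^k+\|\frac{f+g}2\|_k^k\ls\frac12(\|f\|_k^k+\|g\|_k^k)$ for $k\gs2$. It yields $\|f_r-f_{r'}\|_k=o(1)$. By \eqref{lower} with $s=s_{j+1}$ and H\"older's inequality,
\[
c\gs(1-\delta)^d\av{f_rf_{r'}^{\,d}}=A(r')^k-o(1).
\]
Finally, $A(s_{2m})\ls(1+2\delta)A(r')$ by \eqref{cover}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Take $a=1$ and $\ve>0$. By \eqref{comparecube} and the definition of $c$, there are arbitrarily small scales $s_0,\ldots,s_{2m}$ to which Lemma \ref{scales} applies, with $c+\ve$ in place of $c$, for all large $N$. Using \eqref{cover} with $r=s_{2m}$ and letting $r,\ve\to0$, we find
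\begin{equation}\label{norm}
\limsup_{N\to\infty}A(t)^k\ls c\qquad\text{for all }t>0.
\end{equation}
In particular $c\gs1$. For any $r>0$, H\"older's inequality and \eqref{cover} give
\begin{equation}\label{rect}
\Big\langle\prod_{j\ls d}\mu(\cdot-I_j)\Big\rangle_\mu\ls\Big\langle f_r\prod_{j\ls d}\mu\big(\cdot-I_j+B(0,r/2)\big)\Big\rangle\ls A(r)^k\prod_{j\ls d}(|I_j|+2r).
\end{equation}
Let $N\to\infty$ and then $r\to0$. By \eqref{compare}, this proves the upper bound.

If $c=1$, then $1=\av{f_t}\ls\|f_t\|_2\ls A(t)\to1$, so $\av{(f_t-1)^2}\to0$. Also $\limsup_NM_k(s)\ls(2s)^d$ by \eqref{rect}. Lemma \ref{criterion} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{box}]
The case $\alpha=\beta<1$ is Theorem \ref{small}. Let $\alpha<\beta$ and $\ve>0$. For the measures with parameter $\beta$, \eqref{comparecube} gives $\limsup_NM_k(s)\ls(2s+d)^d$. Lemma \ref{scales}, applied with $c=1+\ve$ to sufficiently large scales, provides a fixed $r$ with $A(r)^k\ls1+2\ve$ for all large $N$. As $\ve$ is arbitrary, \eqref{cover} shows that $A(tN^{\beta-\alpha})\to1$ for every $t>0$. This is \eqref{norm} with $c=1$ for the measures with parameter $\alpha$, and we conclude as above.
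\end{proof}

\section{Proof of Theorem \ref{pairs}}

We perturb the uniform density by bumps of mean zero that are too narrow to be seen at scales $s\gs a$.

For $\beta=0$, let $\psi$ be a nonzero continuous function of mean zero with $|\psi|\ls1$, supported in an arc of length less than $a$. Apply Lemma \ref{sampling} with $p_n=1+\psi$. Then $R_2(0;s,N)-2s$ tends to the integral of $\psi(x)\psi(y)$ over the pairs at distance at most $s$. This integral vanishes for $s\gs a$ and is positive for small $s$.

Now let $0<\beta<1$ and $\psi=\one_{[0,1/2)}-\one_{[1/2,1)}$. For $m\gs1$, let $Q=Q_m$ be the least odd prime exceeding $2^{(m+1)\beta}/a$, and let $\chi$ be the Legendre symbol modulo $Q$. Define $\psi_m(x)=\chi(\lfloor Qx\rfloor)\psi(\{Qx\})$. We apply Lemma \ref{sampling} with $p_1=p_2=1$ and
\[
p_n=\begin{cases}1+\psi_m,&2^m<n\ls3\cdot2^{m-1},\\ 1-\psi_m,&3\cdot2^{m-1}<n\ls2^{m+1}.\end{cases}
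\]
The perturbations cancel over each completed dyadic block. So for $2^m<N\ls2^{m+1}$ we have $P_N=1+w_N\psi_m$, where $0\ls w_N\ls\frac13$ and $w_N=\frac13$ at $N=3\cdot2^{m-1}$.

Put $r=sQ/N^\beta$, so that $s/a\ls r\ll_as$. Since $\psi_m$ has mean zero, $R_2(\beta;s,N)-2s$ equals
\[
\frac{w_N^2N^\beta}{Q^2}\sum_{|h|\ls r+1}\Big(\sum_{j\bmod Q}\chi(j)\chi(j+h)\Big)\iint\psi(u)\psi(v)\one_{|h+v-u|\ls r}\dd u\dd v+o(1).
\]
The sum over $j$ is $Q-1$ for $h=0$ and $-1$ for $Q\nmid h$. Therefore
\[
R_2(\beta;s,N)=2s+w_N^2\,\frac sr\,\Psi(r)+o(1),\qquad\Psi(r)=\iint_{|u-v|\ls r}\psi(u)\psi(v)\dd u\dd v.
\]
If $s\gs a$, then $r\gs1$ and $\Psi(r)=0$. If $s$ is small enough, then $r\ls\frac12$ and $\Psi(r)=2r-3r^2$, so $R_2(\beta;s,N)\gs2s+s/18+o(1)$ along $N=3\cdot2^{m-1}$. This proves the first assertion, and the second follows from Theorem \ref{small}. \qed

\section{Proof of Theorem \ref{window}}

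The difference between orders two and three comes from the identity
\begin{equation}\label{triple}
M_3(s)-4s^2=4s\av{D(\cdot,s)}_\mu+W(s),
\end{equation}
valid for normalised $\mu$. By \eqref{identity}, where the left side is nonpositive, $V$ decreases at rate at least $W(s)/4s$. We shall show that $W$ cannot be much smaller than $V$ on average, so that this decrease cannot go on for long unless $V$ vanishes. The difficulty is that $W$ only sees intervals centred on the support of $\mu$. The next lemma deals with this. Put $\ell=1/20$.

\begin{lem}\label{rigid}
There is an absolute constant $K_0\gs1$ such that every periodic measure $\mu$, normalised or not, satisfies
\[
V(t)\ls K_0\Big(\int_1^2W(s)\dd s+pt\Big)\qquad(0<t\ls\ell),
\]
where $p$ is the proportion of $y$ in a period for which $\mu([y,y+\ell])<\ell/2$.
\end{lem}

\begin{proof}
All implied constants are absolute. Put $I=[0,\ell]$ and
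\[
E=\int_{[-2,2]}\int_1^2D(x,s)^2\dd s\dd\mu(x),\qquad U=\int_{I+3/2}\big(\mu((y,y+t])-t\big)^2\dd y.
\]
We claim that $U\ll t+E$ always, and that $U\ll E$ if both $I$ and $I-\frac32$ have mass at least $\ell/2$. The lemma follows by averaging over the translates of $\mu$.

Let $m=\mu([\frac32,\frac32+2\ell])$. Then $U\ls tm^2+t^2$. If $m\gs8$, then $D(x,s)\gs m/2$ for $x$ in this interval and $1\ls s\ls2$, so $E\gs m^2$. This proves the first claim.

For the second claim we may now assume $\sqrt E<\ell/2600$. Take any $\ve$ with $\sqrt E<\ve<\ell/2600$ and put $r=2600\ve$. It suffices to prove $U\ll\ve^2$. There is $x_0\in I-\frac32$ with $\int_1^2D(x_0,s)^2\dd s\ls40\ve^2$. For $y\in[-\ell,2\ell]$, comparing two intervals centred at $x_0$ gives
\begin{equation}\label{density}
\mu((y-r,y+r))\ls4r+D(x_0,y-x_0+r)-D(x_0,y-x_0-r).
\end{equation}
Let $G_0$ be the set of $x\in I$ with $\int_1^2D(x,s)^2\dd s\ls80\ve^2$, and let $G\subseteq[-\ell,2\ell]$ be its open $r$--neighbourhood. Markov's inequality gives $\mu(G_0)\gs1/80$. By \eqref{density} and the Cauchy--Schwarz inequality,
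\[
\frac r{40}\ls2r\mu(G_0)\ls\int_G\mu((y-r,y+r))\dd y\ls4r|G|+13\ve.
\]
Thus $|G|\gs1/200$. If $|x-x'|<r$, then $|D(x,s)|\ls|D(x',s-r)|+|D(x',s+r)|+2r$. Hence
\begin{equation}\label{goodcentres}
\int_{1.1}^{1.9}D(x,s)^2\dd s\ll\ve^2\qquad\text{for every }x\in G.
\end{equation}

Put $u=t/(2\cdot40!)$. The $41$ sets $G-ju$, $0\ls j\ls40$, lie in an interval of length $4\ell=40/200$, so two of them meet. Thus $x,x+ju\in G$ for some $x$ and some $1\ls j\ls40$. With $\tau=2ju$ and $1.5\ls y\ls1.6$, the intervals $B(x,y-x)$ and $B(x+ju,y-x+ju)$ have the same left endpoint, so
\[
\mu((y,y+\tau])-\tau=D(x+ju,y-x+ju)-D(x,y-x).
\]
By \eqref{goodcentres}, the left side has norm $\mathcal{O}(\ve)$ in $L^2([1.5,1.6])$. Since $t/\tau$ is an integer not exceeding $40!$, the triangle inequality gives $U\ll\ve^2$.
\end{proof}

We have $p\ls4V(\ell)/\ell^2$. Applying the lemma to the measure $X\mapsto\mu(TX)/T$, we obtain an absolute constant $K_1$ such that
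\begin{equation}\label{rescaled}
V(t)\ls K_1\Big(\int_T^{2T}\frac{W(s)}{s}\dd s+\frac tTV(\ell T)\Big)\qquad(0<t\ls\ell T).
\end{equation}
Fix an integer $m\gs5$ with $K_1(4/m+2^{-m})\ls\frac12$, and put $C=4^m$.

Assume the hypothesis of Theorem \ref{window} and use the measures $\mu_N$ with unit $a$. By \eqref{comparecube} and $M_3^{1/2}\ls M_k^{1/d}$, we have $\limsup_NM_3(s)\ls4s^2$ on $[1,C]$. Since $M_3(s)\ls M_3(C)$, dominated convergence gives
\[
\Delta_N:=\int_1^C\frac{(M_3(s)-4s^2)^+}{4s}\dd s\to0.
\]
Let $V^*=\sup_{t\ls1}V(t)$, which is finite for each $N$. From \eqref{identity} and \eqref{triple},
\[
V(u)+\int_1^u\frac{W(s)}{4s}\dd s\ls V^*+\Delta_N\qquad(1\ls u\ls C).
\]
So there is $T=2^j$ with $m\ls j<2m$ and $\int_T^{2T}W(s)s^{-1}\dd s\ls4(V^*+\Delta_N)/m$. As $1\ls\ell T\ls C$, we also have $V(\ell T)\ls V^*+\Delta_N$. Now \eqref{rescaled} gives $V^*\ls\frac12(V^*+\Delta_N)$, that is, $V^*\ls\Delta_N\to0$. Lemma \ref{criterion} with $s_0=1$ finishes the proof. \qed

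\section{Proof of Theorem \ref{two}}

When $k$ is large, the hypothesis nearly forbids intervals centred on the support from having more mass than length. We first study measures for which this holds exactly.

\subsection{Sparse measures}
Let $\rho>2$. Call a measure $\nu$ on $\bR$ \emph{$\rho$--sparse} if
\[
\nu(B(x,s))\ls2s\qquad\text{for all }x\in\supp\nu\text{ and }1\ls s<\rho.
\]
This property passes to vague limits, since a support point of the limit is a limit of support points, and the radius may be enlarged slightly. For an interval $J$, let $\disc_\nu(J)$ be the supremum of $\big|\nu(I)-|I|\big|$ over the intervals $I\subseteq J$. The next lemma says that a sparse measure loses mass wherever it is irregular.

\begin{lem}\label{sparse}
Let $\rho>2$ and let $\nu$ be $\rho$--sparse.
\begin{enumerate}
\item[(i)] Every bounded interval $J$ satisfies $\nu(J)\ls|J|+2\rho$.
\item[(ii)] If $J=[u,v)$, $J_-=[u-w,u)$ and $J_+=[v,v+w)$ with $w>2\rho$, then
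\[
|J|-\nu(J)\gs\disc_\nu(J)-\disc_\nu(J_-)-\disc_\nu(J_+).
\]
\item[(iii)] For $\eta,w>0$ there is $\Lambda=\Lambda(\rho,\eta,w)$ such that every interval $J$ of length $\Lambda$ with $\nu(J)\gs|J|-1$ contains an interval $I$ of length $w$ with $\disc_\nu(I)\ls\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $h$ be right-continuous with $h(z)-h(y)=\nu((y,z])-(z-y)$, and let $h_-\ls h$ denote its left limit. Sparseness says that
\begin{equation}\label{reflect}
h(x+s)\ls h_-(x-s)\qquad(x\in\supp\nu,\ 1\ls s<\rho).
\end{equation}
For every $y$ there is $z\in[y+2,y+2\rho]$ with $h(z)\ls h_-(y)$. Indeed, if $[y+1,y+\rho)$ contains a support point $x$, take $z=2x-y$. Otherwise $\nu([y,y+2])=\nu([y,y+1))\ls2$, and we take $z=y+2$. By symmetry, for every $z$ there is $y\in[z-2\rho,z-2]$ with the same inequality. We call these forward and backward steps.

For (i), take forward steps from the left endpoint of $J$ until the right endpoint is passed. For (ii), start at any $y\in[u,v]$, and take backward steps until $J_-$ is reached and forward steps until $J_+$ is reached. This gives
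\[
h_-(v)-\disc_\nu(J_+)\ls h_-(y)\ls h(y)\ls h_-(u)+\disc_\nu(J_-).
\]
Since $h_-(u)-h_-(v)=|J|-\nu(J)$, (ii) follows.

For (iii) we use the following claim: \emph{if $h$ is bounded, then some sequence of translates of $h$ converges in $L^1_{\rm loc}$ to a constant.}

By Helly's selection theorem, the closure of the translates of $h$ in $L^1_{\rm loc}$ is compact. It therefore contains a minimal nonempty closed translation-invariant subset $\Omega$. Each $g\in\Omega$, taken right-continuous, comes from a $\rho$--sparse measure $\nu_g$. The map
\[
g\mapsto g_-(z)=\sup_{r>0}\Big(\frac1r\int_{z-r}^zg(y)\dd y-\frac r2\Big)
\]
is lower semicontinuous. After subtracting a constant, we may assume that its minimum on $\Omega$, which does not depend on $z$, is $0$. Call $(g,z)$ a \emph{zero} if $g_-(z)=0$. At a zero we have $\nu_g([z,z+t))\gs t$ for all $t>0$, so $z\in\supp\nu_g$. By \eqref{reflect},
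\begin{equation}\label{zeros}
(g,z)\text{ a zero},\ \ z+s\in\supp\nu_g,\ \ 1\ls s<\rho\quad\Longrightarrow\quad(g,z+2s)\text{ a zero}.
\end{equation}

Fix $\alpha\in[1,\rho/2)$. At a zero, $\nu_g([z,z+\alpha])\ls2\alpha<\rho\ls\nu_g([z,z+\rho))$. Hence
\[
s(g,z):=\sup\{t\gs\alpha:\nu_g([z+\alpha,z+t))=0\}
\]
lies in $[\alpha,\rho)$, and $z+s(g,z)\in\supp\nu_g$. Let $b$ be the minimum of $g_-(z+\alpha)$ over all zeros. Among the zeros attaining it, let $s_0$ be the maximum of $s(g,z)$. Both extrema are attained: we may take $z=0$ and use compactness, noting that for a minimiser and $t\gs\alpha$, the inequality $s(g,0)\gs t$ is the closed condition $g_-(t)\ls b-(t-\alpha)$. Call a zero \emph{extremal} if it attains both.

Let $(g,z)$ be extremal and $z'=z+2s_0$. Then $(g,z')$ is a zero by \eqref{zeros}. Applying \eqref{reflect} with centre $z'$ gives
\[
g_-(z'+\alpha)+\nu_g([z'+\alpha,z'+s_0])-(s_0-\alpha)=g(z'+s_0)\ls g_-(z+s_0)=b-(s_0-\alpha).
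\]
As $g_-(z'+\alpha)\gs b$, we see that $(g,z')$ is again extremal, and that $\nu_g$ has no atom at $z'+s_0$. So $z'+s_0+\ve\in\supp\nu_g$ for arbitrarily small $\ve>0$. Put $z''=z'+2s_0$. Then $(g,z'')$ is extremal, and $(g,z''+2\ve)$ is a zero by \eqref{zeros}. If $s_0>\alpha$, then for small $\ve$ we get $g_-(z''+2\ve+\alpha)=b-2\ve$, contrary to the choice of $b$. Thus $s_0=\alpha$, and by induction $z+j\alpha\in\supp\nu_g$ for all integers $j\gs0$.

Given $y\gs z$, choose $j$ with $t=z+j\alpha-y\in[\alpha,2\alpha)$. Apply \eqref{reflect} with centre $y+t$ and radius $t$, and then with centre $y+t+3\alpha$ and radius $3\alpha-t$. We obtain
\[
g(y+6\alpha)\ls g(y+2t)\ls g(y).
\]
Hence $g(\cdot+6\alpha n)$ converges, as $n\to\infty$, to an element of $\Omega$ with period $6\alpha$. By minimality, every element of $\Omega$ has period $6\alpha$. This holds for all $\alpha\in[1,\rho/2)$, so the elements of $\Omega$ are constant. The claim is proved.

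Suppose now that (iii) fails. Then there are counterexamples $\nu_j,J_j$ with $J_j$ centred at $0$ and $|J_j|\to\infty$. Applying (i) to an interval $I\subseteq J_j$ and to the two components of $J_j\setminus I$ gives $\disc_{\nu_j}(J_j)\ls1+4\rho$. Normalise the corresponding functions by $h_j(0)=0$. Along a subsequence they converge in $L^1_{\rm loc}$ to a bounded function that comes from a $\rho$--sparse measure. By the claim and a diagonal choice, there are $j_i,t_i$ with $[t_i,t_i+w]\subseteq J_{j_i}$ such that $h_{j_i}(\cdot+t_i)$ tends to a constant in $L^1_{\rm loc}$. The functions $h_j(x)+x$ are monotone and the limit is continuous, so the convergence is locally uniform. Then $\disc_{\nu_{j_i}}([t_i,t_i+w])\to0$, a contradiction.
\end{proof}

\subsection{Completion of the proof}
Fix $\rho>2$, and let $\mu$ be normalised with a sufficiently large period $L$. All constants below depend only on $\rho$. Put
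\[
K=400K_0,\qquad\eta_0=\frac1{8K},\qquad\eta_1=\frac{\eta_0}{80\rho^2}.
\]
We shall replace $\mu$ by Lebesgue measure where it is irregular, apply Lemma \ref{rigid} to the result, and pay for the change with the mass deficit given by Lemma \ref{sparse}.

\smallskip
\emph{Pointwise bounds.} For $1\ls s\ls\rho$ and $D=D(x,s)$, let
\[
\Phi(x,s)=\frac{2s}{d}\Big(\Big(1+\frac D{2s}\Big)^d-1\Big),\qquad\text{so that}\qquad\av{\Phi(\cdot,s)}_\mu=\frac{2s}d\Big(\frac{M_k(s)}{(2s)^d}-1\Big).
\]
Bernoulli's inequality gives $(1+X)^d\gs\big((1+\frac d2X)^+\big)^2$ for $X\gs-1$. Thus $\Phi\gs D+kD^2/(16\rho)$ if $D\gs-4s/d$, and $\Phi\gs-2s/d\gs D+|D|/2$ otherwise. For $k\gs64\rho K$ we obtain
\begin{equation}\label{pointwise}
\Phi-\frac k{32\rho}(D^+)^2\gs\begin{cases}-4\rho/k&\text{always},\\ D+2KD^2&\text{if }|D|\ls2\eta_0.\end{cases}
\end{equation}

\smallskip
\emph{Modification of the measure.} Divide $\bR/L\mathbb{Z}$ into equal blocks $[u,v)$ of length between $4\rho$ and $5\rho$. Call a block \emph{calm} if $\disc_\mu\ls\eta_1$ on it. A \emph{bad run} is a maximal interval $J$ made of non-calm blocks, at least one of which has $\disc_\mu>\eta_0$. If there is no calm block, we declare $J=[0,L)$ to be the only bad run. We regard a bad run as an interval of $\bR$, write $J^*$ for its union with the two adjacent blocks, and put
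\[
P(J)=\int_{J^*}\int_1^\rho(D(x,s)^+)^2\dd s\dd\mu(x).
\]
The intervals $J^*$ cover each point of the circle at most twice.

Let $\tilde\mu$ be Lebesgue measure on the bad runs and $\mu$ elsewhere, and mark the associated quantities with a tilde. Every block has $\disc_{\tilde\mu}\ls\eta_0$. Hence $|\tilde D(x,s)|\ls2\eta_0$ for $s\ls\rho$, and Lemma \ref{rigid} applies to $\tilde\mu$ with $p=0$. The triangle inequality gives $\tilde V(t)\ls400\tilde V(t/20)$, so
\[
\tilde V^*:=\sup_{t\ls1}\tilde V(t)\ls K\int_1^\rho\tilde W(s)\dd s.
\]
We now use \eqref{identity} at $t=1$ and $t=\rho$, together with $\tilde V(\rho)-\tilde V(1)\gs-\tilde V^*$. This gives
\begin{equation}\label{filled}
\int_{[0,L)}\int_1^\rho(\tilde D+2K\tilde D^2)\dd s\dd\tilde\mu\gs L\tilde V^*+(\rho^2-1)\sum_J\big(|J|-\mu(J)\big),
\end{equation}
the sum being over the bad runs in one period.

Consider the points $x$ within distance $\rho$ of a bad run $J$. There $\tilde D=0$, unless $x$ is within $\rho$ of an endpoint of $J$, in which case $|\tilde D|\ls\eta_1$. These points thus contribute at most $10\rho^2\eta_1=\eta_0/8$ to the left side of \eqref{filled}. At points farther than $\rho$ from all bad runs, the two measures agree and $D=\tilde D$. Use the second line of \eqref{pointwise} at these points and the first line elsewhere. We get
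\begin{equation}\label{global}
L\int_1^\rho\av{\Phi(\cdot,s)}_\mu\dd s\gs L\tilde V^*+\sum_J\Theta(J),
\end{equation}
where
\[
\Theta(J)=(\rho^2-1)\big(|J|-\mu(J)\big)-\frac{\eta_0}8-\frac{4\rho^2}k\mu(J^*)+\frac k{64\rho}P(J).
\]

\smallskip
\emph{The contribution of a bad run.} Let $\rho'=(\rho+2)/2$ and $0<\delta<\rho-\rho'$. Let $E$ be the set of $x\in J^*$ with $\int_1^\rho(D(x,s)^+)^2\dd s\gs\delta^3/6$. Since $D(x,s+u)\gs D(x,s)-2u$ for $u\gs0$, we have $D(x,s)\ls\delta$ for all $x\in J^*\setminus E$ and $s\in[1,\rho']$. It follows that
\[
\nu=(1+\delta)^{-1}\mu|_{J^*\setminus E}
\]
is $\rho'$--sparse; for points in the closure of $J^*\setminus E$ one enlarges the radius slightly. Let $\xi=\mu(J^*)-\nu(J^*)$ be the mass removed. Lemma \ref{sparse}(i) gives $\nu(J^*)\ls4|J|$, whence
\begin{equation}\label{removed}
\mu(J^*)\ls4|J|+\xi,\qquad\xi=\delta\nu(J^*)+\mu(E)\ls4\delta|J|+6\delta^{-3}P(J).
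\end{equation}
If the blocks adjacent to $J$ are calm, Lemma \ref{sparse}(ii) gives $|J|-\nu(J)\gs\eta_0-2\eta_1-\xi$, so
\begin{equation}\label{short}
|J|-\mu(J)\gs\eta_0/2-2\xi.
\end{equation}

Next, take $\Lambda=\Lambda(\rho',\eta_1/2,10\rho)$ from Lemma \ref{sparse}(iii), and cut $J$ into intervals $I$ of length $\Lambda$ and one shorter remainder. If $\nu(I)\gs|I|-1$, then $I$ contains a whole block with $\disc_\nu\ls\eta_1/2$. This block is not calm, so $\mu(I)-\nu(I)\gs\eta_1/2$. There are therefore at most $2\xi/\eta_1$ such intervals. Using Lemma \ref{sparse}(i) for these and for the remainder, we obtain
\begin{equation}\label{long}
|J|-\mu(J)\gs\frac{|J|}\Lambda-(1+2\rho)-K_2\xi,\qquad K_2=1+\frac{2(1+2\rho)}{\eta_1}.
\end{equation}
Put $\vartheta=\eta_0/(8+16\rho)$. Adding \eqref{short} and \eqref{long} with weights $1-\vartheta$ and $\vartheta$ yields
\[
|J|-\mu(J)\gs\frac{\eta_0}8+\frac{\vartheta|J|}\Lambda-K_2\xi.
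\]
If there is no calm block, this follows from \eqref{long} alone, because $|J|=L$ is large. By \eqref{removed},
\[
\Theta(J)\gs\Big(\frac\vartheta\Lambda-\frac{16\rho^2}k\Big)|J|-\rho^2(K_2+4)\big(4\delta|J|+6\delta^{-3}P(J)\big)+\frac k{64\rho}P(J).
\]
The constants $\vartheta,\Lambda,K_2$ do not depend on $\delta$ or $k$. Choosing first $\delta$ small and then $k_0$ large, we get $\Theta(J)\gs\vartheta|J|/(2\Lambda)$ for all $k\gs k_0$.

\smallskip
\emph{Conclusion.} Take $\mu=\mu_N$ with unit $a$; then $L\to\infty$ because $\beta>0$. By the hypothesis, \eqref{comparecube} and the reverse Fatou lemma, $\limsup_N\int_1^\rho\av{\Phi(\cdot,s)}_\mu\dd s\ls0$. So \eqref{global} shows that $\tilde V^*\to0$ and $\sum_J|J|=o(L)$. For $0<t\ls1$ we deduce
\[
\av{\min(1,(f_t-1)^2)}\ls\frac{\tilde V^*}{t^2}+\frac2L\sum_J|J|\to0,
\]
and Lemma \ref{criterion} with $s_0=1$ applies. \qed

\section{Proof of Theorem \ref{sharp}}

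Put $b=2^{1-1/d}a$. If the rescaled points gather near a lattice of spacing slightly more than $b$, the correlation function on $[a,b]$ is about $b^d$, which is below the Poissonian value. We first construct a sequence that behaves in this way for all large $N$. We then make up the difference exactly, by inserting a few points with high multiplicity. Repeated terms are also used to increase correlations in the proof of \cite[Theorem 5]{hz}.

\subsection{A sequence below the Poissonian value}
Choose $\omega>b$ and $q>1$ so close to $b$ and $1$ that $H=\int_0^1(\omega q^\theta)^d\dd\theta$ satisfies
\begin{equation}\label{room}
(2b)^d-H<2^d\big((2a)^d-H\big).
\end{equation}
This is possible, since \eqref{room} holds for $H=b^d=2^{d-1}a^d$. Fix $\ve>0$ with $2\ve\omega q<a$ and $(1-2\ve)\omega>b$. Let $\varphi\gs0$ be smooth, of period $1$ and mean $1$, and supported within distance $\ve$ of the integers. Define
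\[
\theta_n(x)=\{x+\beta\log_qn\},\qquad u_n(x)=\frac{n^\beta q^{-\theta_n(x)}}{\omega\log q}.
\]
By the Riemann--Lebesgue lemma, $\int_0^1\varphi(u_n(x))\dd x\to1$. Let $p_n$ be the probability density proportional to $\varphi(u_n)$, except that $p_n=1$ for the finitely many $n$ for which this integral is less than $\frac12$. Take the sequence given by Lemma \ref{sampling}.

Write $\theta=\theta_N(x)$ and $u=u_N(x)$. For $n\ls N$ we have $u_n(x)=q^{-i}u$ with $i=-\lfloor\theta+\beta\log_q(n/N)\rfloor$. Counting the $n$ that give each $i$, we find uniformly in $x$ that
\[
P_N(x)=\gamma_\theta(u)+o(1),\qquad\gamma_\theta(u)=\sum_{i\gs0}w_i(\theta)\varphi(q^{-i}u),
\]
where $w_0(\theta)=1-q^{-\theta/\beta}$ and $w_i(\theta)=q^{-(\theta+i-1)/\beta}-q^{-(\theta+i)/\beta}$ for $i\gs1$. Outside a set of $x$ of measure $o(1)$, replacing $x$ by $x+vN^{-\beta}$ with $|v|\ls s$ changes $\theta$ by $o(1)$ and $u$ by $-v/(\omega q^\theta)+o(1)$. The integrand in Lemma \ref{sampling} is then $\Gamma(\theta,u,s)+o(1)$, where
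\[
\Gamma(\theta,u,s)=\gamma_\theta(u)\Big(\int_{-s}^s\gamma_\theta\Big(u-\frac v{\omega q^\theta}\Big)\dd v\Big)^d.
\]
This is a uniform limit of finite sums of terms $c(\theta)e^{2\pi i\xi u}$ with $c$ continuous and $\xi\in\bR$. On substituting $u=N^\beta q^{-\theta}/(\omega\log q)$ and integrating over $\theta$, the terms with $\xi\ne0$ tend to $0$. Therefore, for every $s>0$,
\[
R_k(\beta;s,N)\to Z_\beta(s):=\int_0^1\lim_{X\to\infty}\frac1X\int_0^X\Gamma(\theta,u,s)\dd u\dd\theta.
\]

Now let $\beta\to0$. For $\theta>0$ we have $w_0(\theta)\to1$, so $\gamma_\theta\to\varphi$ and $\gamma_\theta'\to\varphi'$ uniformly in $u$. These functions are bounded uniformly in $\theta$ and $\beta$. If $\gamma_\theta$ is replaced by $\varphi$, and if $s\in[a,b]$ and $\varphi(u)\ne0$, the inner integral covers exactly one bump and equals $\omega q^\theta$. Hence $Z_\beta\to H$ in $C^2([a,b])$. Put
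\[
p=\kappa/\beta,\qquad F(s)=(2s)^d-Z_\beta(s),\qquad G(s)=F(s)+sF'(s)/p.
\]
Both $F$ and $G$ tend to $(2s)^d-H$ in $C^1([a,b])$. By \eqref{room}, for all sufficiently small $\beta$,
\begin{equation}\label{positivity}
F'(a)>0,\qquad G'>0\ \text{ on }[a,b],\qquad G(b)<2^dF(a).
\end{equation}
Fix such a $\beta$.

\subsection{Insertion of clusters}
By \eqref{positivity}, we may define a positive measure $\sigma$ on $[0,b]$, with total mass $|\sigma|>0$, by
\[
(2^d-1)\sigma=\big(F(a)-2^{-d}G(b)\big)\delta_0+\frac{aF'(a)}p\,\delta_a+G'(y)\one_{(a,b]}(y)\dd y.
\]
For $s>0$ let
\[
T(s)=|\sigma|+(2^d-1)\int_{[0,s]}\big(1-(y/s)^p\big)\dd\sigma(y).
\]
Direct substitution gives $T(a)=F(a)$. For $a<s<b$ we have
\[
T(s)+sT'(s)/p=|\sigma|+(2^d-1)\sigma([0,s])=G(s).
\]
Thus $T$ and $F$ solve the same initial value problem, and $T=F$ on $[a,b]$.

Let $y_j\in[0,b]$ be the quantile of $\sigma/|\sigma|$ at level $\{j\sqrt2\}$. The distribution function of any $n$ consecutive $y_j$ tends to that of $\sigma/|\sigma|$ as $n\to\infty$, uniformly in the starting index. Put
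\[
t_j=e^{\sqrt j},\qquad m_j=\Big\lfloor\Big(\frac{|\sigma|}2\big(t_j^\kappa-t_{j-1}^\kappa\big)\Big)^{1/k}\Big\rfloor.
\]
For every large $j$, insert after the $\lfloor t_j\rfloor$--th original term a cluster consisting of $m_j$ copies of $1/j$ and $m_j$ copies of $1/j+y_jt_j^{-\beta}$. We compute the correlation function of the new sequence at a fixed scale $s>0$.

The first $N$ terms involve $\mathcal{O}(\log^2N)$ clusters, each of size $\mathcal{O}(N^{\kappa/k})$, where $\kappa/k=1-\beta+\beta/k<1$. So $N-o(N)$ of these terms are original. By monotonicity in $s$ and the continuity of $Z_\beta$, the tuples of original terms contribute $Z_\beta(s)+o(1)$.

Different clusters are at distance $\gg(\log N)^{-4}$, so no counted tuple meets two of them. Each cluster has $\mathcal{O}(N^{1-\beta})$ original terms within distance $2sN^{-\beta}$. The number of tuples with both original and inserted terms is therefore $\mathcal{O}(N^{\kappa-\beta/k}\log^2N)=o(N^\kappa)$.

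The number of counted tuples inside the $j$--th cluster is asymptotic to $(2m_j)^k$ if $y_j\ls s(t_j/N)^\beta$, and to $2m_j^k$ otherwise. Clusters with $t_j=N+o(N)$ account for $o(N^\kappa)$ tuples. The clusters thus contribute
\[
\frac{|\sigma|}{N^\kappa}\sum_{t_j\ls N}\big(t_j^\kappa-t_{j-1}^\kappa\big)\Big(1+(2^d-1)\one_{y_j\ls s(t_j/N)^\beta}\Big)+o(1).
\]
Split the range of $\tau=t_j/N$ into short intervals. The interval adjacent to $0$ carries little weight. Each of the others contains $\gg\log N$ consecutive indices $j$ with nearly equal weights. By the distribution of the $y_j$, the last expression tends to
\[
|\sigma|+(2^d-1)\int_0^1\sigma([0,s\tau^\beta])\,\kappa\tau^{\kappa-1}\dd\tau=T(s).
\]

We have shown that the new sequence satisfies $R_k(\beta;s,N)\to Z_\beta(s)+T(s)$ for all $s>0$. On $[a,b]$ this limit is $(2s)^d$. On the other hand, it is at least $|\sigma|>0$ for arbitrarily small $s$, so the sequence does not have Poissonian $(k,\beta)$--correlations. \qed

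\end{document}
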